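\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{\bf Theorem}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mb}[1]{\mathbf{#1}}

\begin{document}
\title{An Elementary Proof of the Optimal AF Relay Gains\\
under Noise Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Relays that hear the same interferer observe correlated noise. For a two-hop
amplify-and-forward (AF) network with such noise and a sum power constraint,
Gomadam and Jafar found the maximum rate and the optimal relay gains in closed
form. We prove their theorem, for every noise covariance matrix, by expanding a
single quadratic form. Any gain vector is a multiple of the proposed optimum
plus a remainder that delivers no signal, and this remainder can only add noise.
The proof uses no matrix factorization, eigenvalue, Lagrange multiplier or
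quoted inequality. It also identifies all optimal gains and the exact loss of
every other choice. Finally, we obtain their results on the average benefit of
correlation from one symmetry.
\end{abstract}

\section{Introduction}
In an AF relay network each relay multiplies its observation by a complex gain
and retransmits it, so the design of the network amounts to the choice of these
gains. For independent relay noise and a sum power constraint, the best choice
was found by Mari\'c and Yates \cite{maric_yates}, and multi-user networks are
treated in \cite{mac_bc}. The main theorem of Gomadam and Jafar
\cite[Theorem 1]{gj} solves the problem for an arbitrary noise covariance
matrix. Here the gains must balance coherent addition of the signal against
cancellation of the noise.

The derivation in \cite{gj} passes through a Cholesky factorization and an
eigenvalue problem. In \cite{jiang} the same optimization arises for a sensor
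network with independent noise, and the answer is read off from the known
solution for a Rayleigh quotient with rank-one numerator. In \cite{liu},
correlated noise with real channels and additional per-relay constraints is
handled by second-order cone programming. Each of these works converts the relay
problem into a standard problem and then appeals to the solution of that
problem. Our aim is a proof that needs no such appeal.

The two ideas we use are not new. Substituting the power constraint into the
noise power is taken from \cite{mac_bc,gj}. Writing a competing weight vector as
the candidate optimum plus a part that is blind to the signal is the usual proof
of the Gauss--Markov theorem, whose version for correlated errors is due to
Aitken \cite{aitken}. A similar split underlies the sidelobe canceller of
Griffiths and Jim \cite{gsc}. Our observation is that these two steps already
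prove the whole theorem.

\subsection{Results}
\begin{enumerate}
\item We give a self-contained proof of \cite[Theorem 1]{gj} in a few lines.
Singular noise covariance matrices need no separate treatment.
\item The same calculation shows that the optimal gains are unique up to a
common phase, that the relays should spend all their power, and exactly how much
SNR any other design loses.
\item We derive the statements on the average benefit of correlation in
\cite[Theorems 3 and 4]{gj} by one argument in place of three calculations.
\end{enumerate}

\subsection{Notation}
Vectors and matrices are set in bold. The superscripts $*$, $T$ and $\dagger$
mean conjugate, transpose and conjugate transpose. The entrywise product is
$\odot$, so that $\mb K\odot\mb I$ is the diagonal part of $\mb K$. The
circularly symmetric Gaussian law with covariance $\mb K$ is
$\mathcal{CN}(\mb 0,\mb K)$. References to theorems and proofs in \cite{gj} are
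to the arXiv version.

Section~\ref{sec:twohop} states the theorem and compares our proof with the
earlier ones. Section~\ref{sec:help} treats the average effect of correlation,
and Section~\ref{sec:concl} concludes. The proofs are collected in the Appendix.

\section{Two-hop AF network with correlated relay noise}\label{sec:twohop}
\subsection{System Model}
A source sends a symbol $x$ of power $P>0$ to $N$ relays over the channel
$\mb f\in\mathbb C^N$. The relays observe $\mb f x+\mb n_R$, where
$\mb n_R\sim\mathcal{CN}(\mb 0,\mb K)$ and $\mb K$ is any positive semidefinite
matrix. Relay $i$ applies the gain $d_i$ and reaches the destination over the
channel $g_i$. There is no direct link. Put
\[
\mb w=\mb d^{*},\qquad \mb h=\mb f\odot\mb g,\qquad
\mb G=\mathrm{diag}(\mb g),\qquad
\mb\Sigma=(P\,\mb f\mb f^{\dagger}+\mb K)\odot\mb I .
\]
The destination receives
\begin{equation}
y=\mb w^{\dagger}\mb h\,x+\mb w^{\dagger}\mb G\mb n_R+n_D ,
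\end{equation}
where $n_D\sim\mathcal{CN}(0,1)$, and $x$, $\mb n_R$, $n_D$ are independent.
Relay $i$ receives power $\mb\Sigma_{ii}$. Given a total relay power $P_R>0$, we
therefore call $\mb d$ \emph{feasible} if
\begin{equation}\label{eq:power}
\mb w^{\dagger}\mb\Sigma\mb w=P_R .
\end{equation}
For fixed $\mb d$ the link is a scalar Gaussian channel. Its rate is
$\log(1+\SNR(\mb d))$, where
\begin{equation}\label{eq:snr}
\SNR(\mb d)=\frac{P\,|\mb w^{\dagger}\mb h|^2}{\sigma^2(\mb d)},\qquad
\sigma^2(\mb d)=\mb w^{\dagger}\mb G\mb K\mb G^{\dagger}\mb w+1 .
\end{equation}

We assume that every $\mb\Sigma_{ii}$ is positive and that $\mb h\neq\mb 0$.
These are precisely the conditions under which $\mb A^{-1}$ and $\kappa$ below
are defined, so they are implicit in \cite{gj}. The excluded cases are trivial.
A relay with $\mb\Sigma_{ii}=0$ receives nothing and can be deleted, and if
$\mb h=\mb 0$ then every design has rate zero.

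\subsection{Relay Optimization}
Define
\begin{equation}\label{eq:A}
\mb A=P_R\,\mb K\odot\mb g\mb g^{\dagger}+\mb\Sigma
     =P_R\,\mb G\mb K\mb G^{\dagger}+\mb\Sigma .
\end{equation}
The first term is positive semidefinite and the second is positive definite.
Hence $\mb A$ is positive definite, whatever the rank of $\mb K$.

\begin{theorem}[Gomadam and Jafar \cite{gj}]\label{thm:main}
The largest rate over all feasible gains is $\log(1+\SNR^{\circ})$, where
\begin{equation}
\SNR^{\circ}=PP_R\,\mb h^{\dagger}\mb A^{-1}\mb h .
\end{equation}
It is attained by
\begin{equation}
\mb d^{\circ}=\kappa\,(\mb A^{-1}\mb h)^{*},\qquad
\kappa=\sqrt{\frac{P_R}{\mb h^{\dagger}\mb A^{-1}\mb\Sigma\mb A^{-1}\mb h}} .
\end{equation}
\end{theorem}
See Appendix~\ref{app:main} for the proof.

\subsubsection*{Remark}
For feasible gains, the total noise at the destination is
$\mb w^{\dagger}\mb A\mb w/P_R$. Suppose that we try to improve on the direction
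$\mb A^{-1}\mb h$ by adding a vector $\mb e$ that carries no signal, in the hope
of cancelling noise. Any cancellation must come from the cross term
$\mb e^{\dagger}\mb A(\mb A^{-1}\mb h)$. But this term equals
$\mb e^{\dagger}\mb h$, the signal carried by $\mb e$, and so it is zero.

\subsection{Properties of the optimal gains}\label{sec:prop}
The proof gives more than the value of the maximum. The following facts are
verified in Appendix~\ref{app:prop}.
\begin{enumerate}
\item Uniqueness: The optimal gain vectors are exactly
$e^{j\theta}\mb d^{\circ}$ with $\theta$ real.
\item Exact loss: Let $\mb d$ be any gain vector whose unspent power
$s=P_R-\mb w^{\dagger}\mb\Sigma\mb w$ is nonnegative. Then
\begin{equation}\label{eq:loss}
1-\frac{\SNR(\mb d)}{\SNR^{\circ}}
=\frac{\mb e^{\dagger}\mb A\mb e+s}{P_R\,\sigma^2(\mb d)},
\qquad
\mb e=\mb w-\frac{\mb h^{\dagger}\mb w}{\mb h^{\dagger}\mb A^{-1}\mb h}\,
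\mb A^{-1}\mb h .
\end{equation}
\item Full power: Theorem~\ref{thm:main} and the first property remain true if
(\ref{eq:power}) is relaxed to $\mb w^{\dagger}\mb\Sigma\mb w\le P_R$.
\end{enumerate}

\subsection{Comparison with earlier proofs}
Our proof shares its first step with \cite{gj} and \cite{jiang}, which is to
write the noise power as a quadratic form. From there, \cite{gj} factors
$\mb A=\mb L\mb L^{\dagger}$, changes variables and applies the Rayleigh
quotient theorem. It then evaluates the largest eigenvalue using the fact that
$\mb X\mb Y$ and $\mb Y\mb X$ have the same nonzero eigenvalues, finds the
eigenvector, and changes variables back. We replace all of these steps by the
one-line expansion (\ref{eq:split}).

The shortest earlier route that we know is that of \cite[Section III-A]{jiang},
which applies equally to correlated noise. The fact about rank-one Rayleigh
quotients used there is the weighted Cauchy--Schwarz inequality
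\begin{equation}\label{eq:cs}
|\mb w^{\dagger}\mb h|^2\le
(\mb w^{\dagger}\mb A\mb w)(\mb h^{\dagger}\mb A^{-1}\mb h)
\end{equation}
together with its equality case. After the shared first step, however,
(\ref{eq:cs}) is just the assertion $\SNR(\mb d)\le\SNR^{\circ}$ in other
notation. Its usual derivation again factors $\mb A$, and then invokes the
ordinary Cauchy--Schwarz inequality.

Our proof needs neither the factorization nor the ordinary inequality. It runs
the projection argument familiar from the ordinary inequality once, directly on
the relay gains. The saving is thus in the complete argument, and a reader who
takes (\ref{eq:cs}) for granted already has a proof of comparable length. Some
such argument is unavoidable. For $\mb K=\mb 0$, $\mb f=(1,\dots,1)^T$ and
$P=P_R=1$, Theorem~\ref{thm:main} reads
$\max_{\|\mb w\|=1}|\mb w^{\dagger}\mb g|^2=\|\mb g\|^2$, so every proof of the
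theorem must prove or assume the ordinary inequality. Appendix~\ref{app:main}
shows that the general theorem costs only one identity, (\ref{eq:noise}), more
than this special case.

\section{Why Does Correlation Help?}\label{sec:help}
Now fix $\mb K$, and let all entries of $\mb f$ and $\mb g$ be independent
$\mathcal{CN}(0,1)$ variables. It is shown in \cite{gj} that correlation is
beneficial on average even when the relays ignore it. Three cases are computed
separately there, each by Jensen's inequality. A related result for per-relay
constraints appears in \cite[Proposition 4]{liu}. We keep the convexity idea of
\cite{gj} and isolate a symmetry common to the three cases: reversing the signs
of both $f_i$ and $g_i$ changes neither the gains nor the received signal.

Write $\SNR_{\mb K}$ for (\ref{eq:snr}), and $\SNR_{\mb K\odot\mb I}$ for the
SNR of the same gains under independent noises of the same variances. The relays
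spend the same power in the two networks.

\begin{theorem}\label{thm:avg}
Let $\mb d$ be any measurable function of $\mb f\odot\mb g$ and the magnitudes
$|f_i|,|g_i|$, $1\le i\le N$. Then
\[
\E[\SNR_{\mb K}]\ge\E[\SNR_{\mb K\odot\mb I}]
\quad\text{and}\quad
\E[\log(1+\SNR_{\mb K})]\ge\E[\log(1+\SNR_{\mb K\odot\mb I})].
\]
For invertible $\mb K$, the same holds with the destination noise removed.
\end{theorem}
See Appendix~\ref{app:avg} for the proof.

\subsubsection*{Remark}
The hypothesis holds for constant gains. It also holds for co-phasing gains
$d_i=a_ih_i^{*}$ in which $a_i$ depends only on the channel magnitudes, such as
those that Theorem~\ref{thm:main} prescribes for $\mb K\odot\mb I$. These are
the two cases of \cite[Theorem 4]{gj}. The high relay power limit of
\cite[Theorem 3]{gj} is the case $d_i=h_i^{*}/(|g_i|^2\mb K_{ii})$ without
destination noise.

\section{Conclusion}\label{sec:concl}
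The optimal AF gains under noise correlation follow from one vanishing cross
term. For the direction $\mb A^{-1}\mb h$, a correction that carries no signal
cannot reduce the noise. This gives the maximum rate, all maximizers and the
loss of every other design. The average benefit of correlation follows from a
sign symmetry and convexity. We have not revisited the multi-source and
three-hop extensions in \cite{gj}.

\appendices
\section{Proof of Theorem \ref{thm:main}}\label{app:main}
Let $\mb d$ be feasible. By (\ref{eq:power}), (\ref{eq:snr}) and (\ref{eq:A}),
\begin{equation}\label{eq:noise}
P_R\,\sigma^2(\mb d)=\mb w^{\dagger}\mb A\mb w .
\end{equation}
Put $\mb u=\mb A^{-1}\mb h$ and
$q=\mb h^{\dagger}\mb u=\mb u^{\dagger}\mb A\mb u>0$. Write $\mb w=c\,\mb u+\mb e$
with $c=\mb h^{\dagger}\mb w/q$, so that $\mb h^{\dagger}\mb e=0$. Then
$\mb u^{\dagger}\mb A\mb e=\mb h^{\dagger}\mb e=0$ as well, and therefore
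\begin{equation}\label{eq:split}
|\mb w^{\dagger}\mb h|^2=|c|^2q^2,\qquad
\mb w^{\dagger}\mb A\mb w=|c|^2q+\mb e^{\dagger}\mb A\mb e .
\end{equation}
Inserting (\ref{eq:noise}) and (\ref{eq:split}) in (\ref{eq:snr}) gives
\begin{equation}\label{eq:final}
\SNR(\mb d)=PP_R\,q\cdot\frac{|c|^2q}{|c|^2q+\mb e^{\dagger}\mb A\mb e}
\;\le\;PP_R\,q=\SNR^{\circ},
\end{equation}
with equality exactly when $\mb e=\mb 0$. By (\ref{eq:power}), the choice
$\mb w=c\,\mb u$ is feasible exactly when
$|c|^2\,\mb u^{\dagger}\mb\Sigma\mb u=P_R$, that is, when $|c|=\kappa$. Hence
$\mb d^{\circ}=\kappa\mb u^{*}$ attains the maximum SNR, and with it the maximum
rate. \hfill$\blacksquare$

\section{Proof of the Properties in Section \ref{sec:prop}}\label{app:prop}
\begin{enumerate}
\item Equality in (\ref{eq:final}) holds exactly for $\mb w=c\,\mb u$ with
$|c|=\kappa$.
\item The identities (\ref{eq:split}) hold for every $\mb w$. With unspent power
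$s$, (\ref{eq:noise}) becomes
\[
P_R\,\sigma^2(\mb d)=\mb w^{\dagger}\mb A\mb w+s
=|c|^2q+\mb e^{\dagger}\mb A\mb e+s .
\]
Since $\SNR(\mb d)/\SNR^{\circ}=|c|^2q/(P_R\,\sigma^2(\mb d))$, this gives
(\ref{eq:loss}).
\item The loss in (\ref{eq:loss}) is positive whenever $s>0$.
\hfill$\blacksquare$
\end{enumerate}

\section{Proof of Theorem \ref{thm:avg}}\label{app:avg}
Let $\mb S$ be a diagonal matrix of independent uniform signs, independent of
the channels. The pair $(\mb S\mb f,\mb S\mb g)$ has the same law as
$(\mb f,\mb g)$, and it yields the same $\mb h$ and the same $\mb d$. Hence
$\SNR_{\mb K}$ has the same law as $a/T$, where
\[
a=P|\mb w^{\dagger}\mb h|^2,\qquad
T=\mb w^{\dagger}\mb G\,\mb S\mb K\mb S\,\mb G^{\dagger}\mb w+1 .
\]
Averaging over the signs gives $\E_{\mb S}[\mb S\mb K\mb S]=\mb K\odot\mb I$, so
$a/\E_{\mb S}[T]=\SNR_{\mb K\odot\mb I}$. The functions $a/t$ and $\ln(1+a/t)$
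are convex for $t>0$, since their second derivatives $2a/t^3$ and
$t^{-2}-(t+a)^{-2}$ are nonnegative. Apply Jensen's inequality to the average
over $\mb S$ with the channels fixed, and then average over the channels. This
proves both inequalities.

Without destination noise, delete the $1$ from $T$. For invertible $\mb K$ we
still have $T>0$, and the same argument applies, unless
$\mb G^{\dagger}\mb w=\mb 0$. In that event the destination receives nothing and
both SNRs are taken to be zero. \hfill$\blacksquare$

\end{document}
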